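\documentclass[11pt,letterpaper]{article}
\usepackage[round]{natbib}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\s}{\mathbf{s}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cepic}{\textsf{C-EPIC}}
\newcommand{\cepir}{\textsf{C-EPIR}}
\newcommand{\epir}{\textsf{EPIR}}
\newcommand{\epbb}{\textsf{EPBB}}
\newcommand{\DBA}{\textsf{DBA}}
\newcommand{\OPT}{\mathsf{OPT}}

\begin{document}

\title{Cursed, Satisfied and Efficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

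\begin{quote}
{\small\it ``Everybody has won, and all must have prizes.''}

\hspace{2cm}{\tiny --- Lewis Carroll}
\end{quote}

\begin{abstract}
Cursed bidders neglect the information carried by other bidders' actions, and may therefore pay more for an item than it is worth. Chen, Eden and Wang [ITCS'22] studied auctions that are truthful for such bidders, never leave a bidder with negative true utility, and never run a deficit. For Concave-Sum valuations, they gave a deterministic and anonymous auction that obtains half of the optimal welfare as the number of agents $n$ grows. They asked what randomized or non-anonymous mechanisms can achieve.

We answer this question for welfare. For every Concave-Sum instance, we give a deterministic, non-anonymous auction that obtains a $1-(C+o(1))n^{-3/2}$ fraction of the optimal welfare, where $C$ is explicit. We prove that no mechanism, even a randomized one, achieves a smaller constant. We then drop the large-market assumption. For agents with cursedness parameter $\chi$, we give a randomized $(\chi\ln n+5)$-approximation for every $n$, and show that the leading term is optimal, even under ex-ante budget balance. For fixed $\chi$, the same leading term is achievable for all subadditive valuations, without symmetry or single crossing. Without randomization, or without subadditivity, the best worst-case factor is linear in $n$.
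\end{abstract}

\section{Introduction}\label{sec:intro}

Alice, Bob and Carol play a variant of the wallet game of \citet{klemperer}. Each holds a private amount drawn uniformly between $\$0$ and $\$100$, and the prize is worth to each player her own amount plus half of the other two. The players are na\"ive: whatever happens in the auction, each believes that the prize is worth her own amount plus $\$50$. Say they hold $\$40$, $\$20$ and $\$10$. In a truthful and efficient auction Alice wins by outbidding Bob, so winning must cost her $\$70$ more than losing. She would also have won with just over $\$20$, and the prize would then have been worth just over $\$35$ to her. A seller who never lets a bidder lose money can thus charge Alice at most $\$35$, and must offer her at least $\$35$ for losing. The same calculation entitles Bob to $\$25$ and Carol to $\$20$. The seller collects at most $\$35$ and pays out at least $\$45$.

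This tension was identified by \citet*{CEW}. They model the bias by the cursed equilibrium of \citet{ER}, in which a parameter $\chi$ measures how much an agent ignores the link between the actions and the signals of others. They seek mechanisms that are truthful for cursed agents, individually rational with respect to \emph{true} values, and ex-post budget balanced. We call such mechanisms \emph{admissible}. Their auction cancels the sale whenever compensation would be needed. For Concave-Sum valuations, a class that includes the game above, they prove that it obtains half of the optimal welfare as the number of agents grows.

Their theorem leaves two questions open. First, it concerns deterministic and anonymous mechanisms, and \citet{CEW} ask what happens without these restrictions. Second, it fixes the valuation and the distribution before letting $n$ grow, so it gives no guarantee for a market of a given size. We give asymptotically tight answers to both.

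\subsection{Our Results}\label{sec:results}

The factor $1/2$ cannot be improved by a mechanism that is both deterministic and anonymous (Proposition~\ref{prop:anonymous}). Outside this class, mere convergence to full efficiency is easy. In a large market the bidders' values are close to one another, and handing the item to a fixed agent loses only an $O(1/n)$ fraction of the welfare. The question is how much better a seller can do by using the bids. Our main result determines the optimal loss, including its leading constant (Theorem~\ref{thm:main}).

\vspace{3mm}
\noindent\textbf{Theorem (Optimal welfare in large markets).} For every Concave-Sum instance, a deterministic admissible auction obtains a $1-(C+o(1))n^{-3/2}$ fraction of the optimal welfare, with $C$ given in Equation~\eqref{eq:C}. No admissible mechanism, deterministic or randomized, achieves a smaller constant.
\vspace{3mm}

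In the $n$-player version of the game above, $C=\chi/\sqrt{6\pi}$. Relabeling the agents at random makes our auction anonymous, so it suffices to give up either one of determinism and anonymity.

The exponent has a simple explanation in that game. The item is worth $\Theta(n)$, and about half of the time the bidders overestimate it by $\Theta(\sqrt n)$. Every loser who could have won must be compensated, so the seller can afford only $O(\sqrt n)$ such losers. The winner's signal is then about $n^{-1/2}$ below the top, which is a relative loss of $n^{-3/2}$. To obtain the best constant while balancing the budget at \emph{every} profile, our auction uses one group of agents to estimate the curse, a default buyer to secure revenue, and a modular rule that limits the number of losers who could have won.

We next ask for guarantees that hold for every $n$ and every distribution. Here, ignoring the bids can lose a factor of $n$ (see Theorems~\ref{thm:log-upper} and~\ref{thm:log-lower}).

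\vspace{3mm}
\noindent\textbf{Theorem (Optimal worst-case approximation).} Every Concave-Sum instance has an admissible $(\chi\ln n+5)$-approximation. No factor better than $(1-o(1))(1+\chi\ln n)$ can be guaranteed, even if the budget only has to balance in expectation.
\vspace{3mm}

For each fixed $\chi$, the factor $\chi\ln n+O(1)$ extends to all subadditive valuations and independent signals, with no symmetry or single-crossing assumption. Both randomization and subadditivity are needed (Propositions~\ref{prop:det} and~\ref{prop:complements}).

\vspace{3mm}
\noindent\textbf{Proposition (Linear lower bounds).} Deterministic admissible mechanisms cannot guarantee a factor better than $n$ on Concave-Sum instances. For general symmetric single-crossing valuations, no admissible mechanism guarantees a factor better than $\chi n/8$.

\section{Related work}

The closest work is that of \citet{CEW}. We use their model, their valuation class and their formula for the minimal compensation in a threshold mechanism. We are not aware of a later improvement of their welfare bound. Cursed equilibrium is due to \citet{ER}, and \citet{CL} recently developed a rationalizability counterpart. \citet{BBM} maximize revenue in a common-value model under interim constraints. \citet{BOT} study buyers who refuse to place bids that risk a loss. Individual rationality restricts the buyers' deviations in their setting, whereas here it restricts the seller.

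Interdependent values go back to \citet{MW}. For rational agents, single crossing allows full efficiency \citep{maskin,ausubel}, and \citet{RT} extend the theory of \citet{myerson} to ex-post incentives. \citet{EFFG} study approximation without single crossing. For valuations that are submodular over signals, \citet{EFFGK} give a $4$-approximation by random sampling, which we use as a subroutine. \citet{feldman} shows that $3$ is the optimal factor for universally truthful mechanisms in that setting. Our logarithmic lower bound holds for additive single-crossing valuations, for which rational agents cause no loss at all.

Several of our tools come from other problems. Setting an agent aside to balance the budget is an idea of \citet{GL}. Their agent absorbs a surplus, while our default buyer covers a deficit. \citet{AFGHIS} use asymmetry in place of randomness to derandomize digital-goods auctions. Our selection rule plays a similar role, and has the form of the modular matchings of \citet{DKS}. Our randomized allocation rules are variants of the exponential mechanism of \citet{MT}, which \citet{HK} implemented truthfully for private values.

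\section{Model}\label{sec:model}

One item is sold to $n\ge2$ agents. Agent $i$ has a private signal $s_i\in[0,1]$. The signals are independent and have continuous positive densities. Her value $v_i(\s)$ is a known continuous function that is non-decreasing in all signals, strictly increasing in $s_i$, and zero at $\zero$. We write $\OPT=\E[\max_i v_i(\s)]$ and $y^+=\max\{y,0\}$.

\begin{definition}[Concave-Sum instance]
The signals are i.i.d.\ with distribution $F$ and density $f$, and
\[
v_i(\s)=l\Big(g(s_i)+\sum_{j\ne i}h(s_j)\Big).
\]
The functions $g,h$ on $[0,1]$ and $l$ on $[0,\infty)$ are continuous, strictly increasing and zero at $0$. The function $l$ is concave, $g$ and $h$ are differentiable at $1$, and $\phi=g-h$ is non-decreasing.
\end{definition}

This covers the setting of the welfare approximation theorem of \citet{CEW}. Monotonicity of $\phi$ follows from their single-crossing assumption, and the regularity conditions follow from their assumption that $v_i$ is continuously differentiable.\footnote{For instance, choose $s_2>0$ so that $l$ is differentiable at $g(1)+h(s_2)$. The derivative is positive, so $g(t)=l^{-1}(v_1(t,s_2,\zero))-h(s_2)$ is continuous, and differentiable at $1$. The same argument applies to $h$.} With $S=\sum_j h(s_j)$, we have $v_i(\s)=l(\phi(s_i)+S)$.

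Valuations are \emph{subadditive} if $v_i(\s)\le v_i(\s_A,\zero_{-A})+v_i(\zero_A,\s_{-A})$ for all $i$, $\s$ and $A\subseteq[n]$. Concave-Sum valuations, the maximum of signals, and all valuations that are submodular over signals are subadditive.

\subsection{Cursed Agents}

The seller knows the cursedness parameter $\chi\in(0,1]$. Let $\bar v_i(t)=\E_{\s_{-i}}[v_i(t,\s_{-i})]$; we omit the index in symmetric instances. As shown by \citet{ER}, a cursed agent behaves like a rational agent with valuation
\[
v_i^\chi(\s)=(1-\chi)v_i(\s)+\chi\bar v_i(s_i).
\]
This function is continuous and strictly increasing in $s_i$. We call
\[
D_i(\s)=v_i^\chi(\s)-v_i(\s)=\chi\big(\bar v_i(s_i)-v_i(\s)\big)
\]
the \emph{curse} of agent $i$.

\subsection{Incentive Properties and Budget Balance}

A mechanism consists of measurable winning probabilities $x_i(\s)\ge0$ with $\sum_i x_i(\s)\le1$, and bounded measurable payments $p_i(\s)$. Its welfare is $\E[\sum_i x_i(\s)v_i(\s)]$. It is a \emph{$\rho$-approximation} if its welfare is at least $\OPT/\rho$. It is \emph{deterministic} if $x_i\in\{0,1\}$, and \emph{anonymous} if permuting the reports permutes the allocations and payments accordingly. The four requirements below are those of \citet{CEW}: cursed ex-post incentive compatibility, cursed and true ex-post individual rationality, and ex-post budget balance.

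\begin{definition}[Admissible mechanism]
A mechanism is admissible if, for all $i$, $\s$ and $t\in[0,1]$,
\begin{align*}
U_i(\s):=x_i(\s)v_i^\chi(\s)-p_i(\s)&\ge x_i(t,\s_{-i})v_i^\chi(\s)-p_i(t,\s_{-i}),\tag{\cepic}\\
U_i(\s)&\ge0,\tag{\cepir}\\
u_i(\s):=x_i(\s)v_i(\s)-p_i(\s)&\ge0,\tag{\epir}\\
\textstyle\sum_j p_j(\s)&\ge0.\tag{\epbb}
\end{align*}
We denote by $W^*$ the supremum of the welfare of admissible mechanisms.
\end{definition}

\emph{Ex-ante budget balance} is the weaker condition $\E[\sum_j p_j(\s)]\ge0$. For randomized mechanisms, all of these conditions are in expectation over the mechanism's coins. The mechanisms we construct also satisfy \epir\ and \epbb\ for every outcome of the coins.

\citet{CEW} also adopt the conventions that a zero report never wins and that the item is unsold when the highest reports tie. Both are consequences of determinism and anonymity (see the proof of Proposition~\ref{prop:anonymous}). We do not impose them on general mechanisms.

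\section{Preliminaries}\label{sec:prelims}

When $i$ and $\s_{-i}$ are fixed, we regard $x_i,p_i,v_i,v_i^\chi,D_i$ and $U_i$ as functions of $s_i$ alone.

\begin{proposition}[\citealp{myerson,RT,CEW}]\label{prop:myerson}
In a \cepic\ mechanism, $x_i$ is non-decreasing in $s_i$, and $U_i(t')-U_i(t)=\int_t^{t'}x_i\,dv_i^\chi$.

Suppose that the mechanism is deterministic and that $i$ has both winning and losing reports, separated by a critical bid $t_i$. Then all losing reports pay the same amount, and all winning reports pay $v_i^\chi(t_i)$ more. Under \epir, a losing report must therefore receive at least $D_i(t_i)^+$.
\end{proposition}

We use the inequality of \citet{harris}: two bounded coordinate-wise non-increasing functions of independent real random variables have non-negative covariance. For $\delta>0$ and $\z\in\mathbb R^n$, let $\pi_i(\z)=e^{z_i/\delta}/\sum_j e^{z_j/\delta}$. Since entropy is at most $\ln n$,
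\begin{equation}\label{eq:gibbs}
\sum_i\pi_i(\z)z_i=\delta\ln\sum_j e^{z_j/\delta}+\delta\sum_i\pi_i(\z)\ln\pi_i(\z)\ \ge\ \max_i z_i-\delta\ln n .
\end{equation}

\section{Implications of Ex-post IR and Budget Balance}\label{sec:implications}

We first explain why one must leave the class of deterministic anonymous mechanisms. \citet{CEW} prove the first assertion below under a condition they call cursedness-monotonicity. The condition turns out to be unnecessary.

\begin{proposition}\label{prop:anonymous}
A deterministic anonymous admissible mechanism never pays an agent. On a fixed Concave-Sum instance with $l(y)=y$, its welfare is at most $(1/2+o(1))\OPT$.
\end{proposition}
\begin{proof}
Two agents with equal reports have equal allocations, so both lose. By monotonicity, an agent can win only if her report is strictly the highest. Fix $\s_{-i}$ and let $s_i=\max_{j\ne i}s_j$. Nobody wins, so all payments are non-positive by \epir, and hence zero by \epbb. By Proposition~\ref{prop:myerson}, every losing report of $i$ pays zero and every winning report pays a non-negative amount. Moreover, $i$ can win only if her curse at the critical bid is non-positive.

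Now let $l(y)=y$ and $\mu=\E[h(s_1)]$. Then $D_i=\chi((n-1)\mu-\sum_{j\ne i}h(s_j))$, so a sale requires $S\ge(n-1)\mu$. This event has probability $1/2+o(1)$ by the central limit theorem. The claim follows since $\E|\max_i v_i(\s)-n\mu|=O(\sqrt n)$.
\end{proof}

For general mechanisms, the budget limits the number of cursed agents who can be given a chance to win.

\begin{lemma}\label{lem:budget}
Every admissible mechanism satisfies, at every profile $\s$,
\[
\sum_i x_i(1,\s_{-i})\big(v_i^\chi(\s)-v_i(1,\s_{-i})\big)\ \le\ \sum_i U_i(\s)\ \le\ \max_i v_i^\chi(\s).
\]
\end{lemma}
\begin{proof}
For the first inequality, apply \cepic\ to the report $1$, and bound $p_i(1,\s_{-i})$ using \epir\ at $(1,\s_{-i})$. The second follows from \epbb\ and $\sum_i x_i\le1$.
\end{proof}

The next two lemmas show that the curse determines how fast an agent's winning probability can grow with her value.

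\begin{lemma}\label{lem:growth}
Fix a \cepic\ and \epir\ mechanism, an agent $i$ and $\s_{-i}$. Suppose that $v_i$ and $D_i$ are continuously differentiable on $[t,t']$, and that $D_i>0$ there. Then
\[
x_i(t')\le\frac{U_i(t)}{D_i(t)}\exp\left(\int_t^{t'}\frac{v_i'(y)}{D_i(y)}\,dy\right).
\]
\end{lemma}
\begin{proof}
\epir\ says that $x_i\le U_i/D_i$. By Proposition~\ref{prop:myerson}, $U_i$ is absolutely continuous. Since $v_i'+D_i'\ge0$, almost everywhere we have $U_i'=x_i(v_i'+D_i')\le (U_i/D_i)(v_i'+D_i')$. Equivalently, $(U_i/D_i)'\le(U_i/D_i)\,v_i'/D_i$. Apply Gr\"onwall's inequality, and then use $x_i\le U_i/D_i$ at $t'$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Suppose that $D_i\le\delta$ everywhere for all $i$, where $\delta>0$. Let $x$ be a feasible allocation rule such that each $x_i$ is non-decreasing in $s_i$ and each $x_ie^{-v_i/\delta}$ is non-increasing in $s_i$. Then the payments $p_i(s_i)=\int_0^{s_i}v_i^\chi\,dx_i$ make $x$ admissible, and $0\le p_i\le x_iv_i$.
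\end{lemma}
\begin{proof}
The two monotonicity conditions imply that $x_i$ is continuous in $s_i$, and that $\delta\,dx_i\le x_i\,dv_i$ as measures. An agent with signal $s_i$ who reports $t$ perceives the utility
\[
x_i(0)v_i^\chi(s_i)+\int_0^t\big(v_i^\chi(s_i)-v_i^\chi(y)\big)\,dx_i(y).
\]
This is maximized at $t=s_i$ and is non-negative there, which gives \cepic\ and \cepir. Both \epbb\ and \epir\ follow from
\[
0\le p_i(s_i)\le\int_0^{s_i}(v_i+\delta)\,dx_i\le\int_0^{s_i}(v_i\,dx_i+x_i\,dv_i)\le x_i(s_i)v_i(s_i).\qedhere
\]
\end{proof}

In Lemma~\ref{lem:smooth}, the seller may charge $p_i/x_i$ to the realized winner $i$ and nothing to the others. Then \epir\ and \epbb\ hold for every outcome of the lottery.

\section{Welfare Maximization in Large Markets}\label{sec:large}

In this section $g,h,l,F$ and $\chi$ are fixed and $n\to\infty$. Let $\mu>0$ and $\sigma>0$ be the mean and the standard deviation of $h(s_1)$, and let $l'$ be the right derivative of $l$. Define
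\begin{equation}\label{eq:C}
\kappa=\frac{\phi'(1)}{f(1)},\qquad
\alpha=\limsup_{y\to\infty}\frac{y\,l'(y)}{l(y)}\in[0,1],\qquad
C=\frac{\chi\,\alpha^2\kappa\,\sigma}{\sqrt{8\pi}\,\mu^2}.
\end{equation}

\begin{theorem}\label{thm:main}
For every Concave-Sum instance and every $\chi\in(0,1]$:
\begin{enumerate}[(a)]
\item The auction of Definition~\ref{def:dba} is deterministic and admissible, and its welfare is at least
\[
\big(1-(C+o(1))\,n^{-3/2}\big)\OPT .
\]
\item We have $\limsup_{n\to\infty}n^{3/2}(1-W^*/\OPT)=C$. If $y\,l'(y)/l(y)$ converges, then this limit superior is a limit.
\end{enumerate}
\end{theorem}

For example, weighted sums $v_i(\s)=s_i+\beta\sum_{j\ne i}s_j$ with $\beta\in(0,1]$ and uniform signals have $C=\chi(1-\beta)/(\beta\sqrt{6\pi})$. We define the auction in Section~\ref{sec:dba}, bound its welfare in Section~\ref{sec:dba-welfare}, and prove part (b) in Section~\ref{sec:large-lower}.

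\subsection{The Default-Buyer Auction}\label{sec:dba}

We need to choose one of the $m$ highest bidders in such a way that few of the remaining bidders could have been chosen by bidding higher. For a set $T$ of $m$ positive integers, let $\omega(T)$ be the unique $i\in T$ with
\[
|\{j\in T:j<i\}|\equiv\sum_{j\in T}j\pmod m .
\]

\begin{lemma}\label{lem:modular}
If $T'\subseteq[b]$ has $m-1$ elements, then at most $\lceil b/m\rceil$ elements $i\in[b]\setminus T'$ satisfy $\omega(T'\cup\{i\})=i$.
\end{lemma}
\begin{proof}
The condition reads $i-|\{j\in T':j<i\}|\equiv-\sum_{j\in T'}j\pmod m$. The left side is the rank of $i$ in $[b]\setminus T'$, so it takes each value $1,\dots,b-m+1$ once. The right side does not depend on $i$.
\end{proof}

Let $n\ge4$, $b=\lceil n^{3/4}\rceil$ and $\tau=(b\mu-n^{2/5})^+$. The agents in $B=[b]$ are the \emph{contenders}, and agent $n$ is the \emph{default buyer}. The remaining agents form a set $A$; they never win and never pay. Ties between contenders are broken by index.

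\begin{definition}[Default-Buyer Auction (\DBA)]\label{def:dba}
Given reports $\s$:
\begin{enumerate}
\item From the reports of $A$, compute $S_A=\sum_{j\in A}h(s_j)$ and
\[
R=\min\{l(S_A),\bar v(0)\},\qquad Y=S_A+\tau,\qquad \Delta=\chi\big(l(n\mu)-l(Y)\big)^+ .
\]
Let $m$ be the least integer in $[b-1]$ with $\lceil b/m\rceil\Delta\le R$. If there is none, sell to the default buyer at price $R$ and stop.
\item Call a contender $i$ \emph{eligible} if $\sum_{j\in B\setminus\{i\}}h(s_j)\ge\tau$. Let $T$ be the set of the $m$ highest contenders, eligible or not. If $\omega(T)$ is eligible, she wins. Otherwise, sell to the default buyer at price $R$.
\item For $i\in B$, let $T_{-i}$ be the set of the $m-1$ highest contenders in $B\setminus\{i\}$, and let $t_i$ be the $m$-th highest report in $B\setminus\{i\}$. Call $i$ \emph{active} if she is eligible and $\omega(T_{-i}\cup\{i\})=i$. Every active contender receives $D_i(t_i,\s_{-i})^+$. A winning contender is also charged $v_i^\chi(t_i,\s_{-i})$.
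\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:admissible}
\DBA\ is admissible.
\end{lemma}
\begin{proof}
Whatever the signals outside $A$ are, we have $v_i\ge l(S_A)$ and $\bar v(s_i)\ge\bar v(0)$. Hence
\begin{equation}\label{eq:R}
\min\{v_i,v_i^\chi\}\ge R\qquad\text{for every agent }i.
\end{equation}
The allocation and payment of the default buyer do not depend on her report, and by~\eqref{eq:R} her true and perceived utilities are non-negative. The agents of $A$ always have utility zero. This proves the lemma when the auction stops in Step~1, an event that depends only on the reports of $A$. Assume from now on that $m$ exists.

\emph{Incentives of contenders.} If $i\in T$, then $T=T_{-i}\cup\{i\}$. So $i$ wins exactly when she is active and belongs to $T$. Whether she is active, her compensation and $t_i$ do not depend on her report. She belongs to $T$ if $s_i>t_i$, and does not if $s_i<t_i$. Thus an inactive contender always has utility zero, while an active one receives a fixed sum and faces the posted price $v_i^\chi(t_i,\s_{-i})$. This gives \cepic\ and \cepir. The net payment of a winning contender is
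\begin{equation}\label{eq:net}
\min\{v_i(t_i,\s_{-i}),\,v_i^\chi(t_i,\s_{-i})\}\le v_i(\s),
\end{equation}
which gives \epir.

\emph{Budget balance.} The item is always sold, and by~\eqref{eq:R} and~\eqref{eq:net} its buyer pays at least $R$ on net. If $i$ is eligible, then $\sum_{j\ne i}h(s_j)\ge Y$. Jensen's inequality and the concavity of $l$ then give
\[
D_i(t_i,\s_{-i})\le\chi\big(l(g(t_i)+n\mu)-l(g(t_i)+Y)\big)\le\Delta .
\]
An active loser lies outside $T$. For all contenders outside $T$, the set $T_{-i}$ is the same, namely the $m-1$ highest contenders. By Lemma~\ref{lem:modular} there are at most $\lceil b/m\rceil$ active losers. Together they receive at most $\lceil b/m\rceil\Delta\le R$.
\end{proof}

\subsection{Welfare of the Auction}\label{sec:dba-welfare}

Scaling all values and payments by a common factor affects neither admissibility, nor welfare ratios, nor the allocation of \DBA. For the rest of Section~\ref{sec:large} we rescale $l$, separately for each $n$, so that $l(n\mu)=n\mu$. Monotonicity, concavity and $l(0)=0$ then give $|l(y)-n\mu|\le|y-n\mu|$ for all $y\ge0$. In particular, all values are $O(n)$, and
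\begin{equation}\label{eq:scale}
\OPT=n\mu+O(\sqrt n),\qquad \bar v(0)=n\mu+O(\sqrt n).
\end{equation}
Let $I=[n\mu-n^{2/3},\,n\mu+n^{2/3}]$. On $I$ we have $l(y)/y=1+o(1)$, so
\begin{equation}\label{eq:slope}
l'\le\alpha+o(1)\quad\text{uniformly on }I.
\end{equation}
The quantiles $q_i=1-F(s_i)$ are independent and uniform on $[0,1]$. Write $\phi(1)-\phi(s_i)=\psi(q_i)$. The function $\psi$ is bounded and non-decreasing, and $\psi(q)/q\to\kappa$ as $q\to0$. So for each $\eps>0$ there is a constant $K_\eps$ such that
\begin{equation}\label{eq:psi}
\psi(q)\le(\kappa+\eps)q+K_\eps q^2\qquad\text{for all }q\in[0,1].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Lemma~\ref{lem:admissible}, it remains to bound the welfare. Let $\cG$ be the event $Y\in I$, which depends only on $\s_A$. For large $n$ we have $\E[Y]=(n-1)\mu-n^{2/5}$. By Hoeffding's inequality, with probability $1-\exp(-\Omega(n^{1/20}))$ the following three statements all hold: $\cG$ occurs, $[S,S+\phi(1)]\subseteq I$, and every contender is eligible.

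On $\cG$ we have $R=(1+o(1))n\mu$ by~\eqref{eq:scale}, and $\Delta\le\chi(\alpha+o(1))(n\mu-Y)^+$ by~\eqref{eq:slope}. Thus $\Delta/R=O(n^{-1/3})$. Every positive integer $m'\ge b\Delta/(R-\Delta)$ satisfies $\lceil b/m'\rceil\Delta\le R$. So for large $n$ the integer $m$ exists on $\cG$, and
\[
\frac mb\le\frac1b+\frac{\Delta}{R-\Delta}=O(n^{-1/3}).
\]
The variables $(n\mu-Y)/(\sigma\sqrt n)$ have bounded second moments and converge in distribution to a standard normal. Hence $\E[(n\mu-Y)^+]=(1+o(1))\sigma\sqrt{n/(2\pi)}$. Since $1/b=o(n^{-1/2})$, we obtain
\begin{equation}\label{eq:m}
\E\left[\frac{m+1}{b}\,\ind_\cG\right]\le\left(\frac{\chi\alpha\sigma}{\sqrt{2\pi}\,\mu}+o(1)\right)n^{-1/2}.
\end{equation}

Condition on $\s_A$ in $\cG$; this fixes $m$. Given also the set $T$ and the sorted signals of the contenders, the $m$ highest signals are assigned to the members of $T$ in uniformly random order. The agent $\omega(T)$ depends only on the set $T$, so her rank is uniform in $[m]$ and independent of the sorted signals. Let $q$ be her quantile. The moments of uniform order statistics give
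\[
\E[q\mid\s_A]=\frac{m+1}{2(b+1)},\qquad
\E[q^2\mid\s_A]\le\frac{m(m+1)}{(b+1)(b+2)}=O(n^{-2/3}).
\]
When the three statements above hold, $\omega(T)$ wins, and the loss in welfare is at most $(\alpha+o(1))\psi(q)$ by~\eqref{eq:slope}. Otherwise the loss is $O(n)$, which contributes $o(n^{-1/2})$ in expectation. By~\eqref{eq:psi} and~\eqref{eq:m}, the expected loss is at most
\[
\left(\alpha\cdot\frac{\kappa+\eps}{2}\cdot\frac{\chi\alpha\sigma}{\sqrt{2\pi}\,\mu}+o(1)\right)n^{-1/2}
\]
for every $\eps>0$. Dividing by $\OPT=(1+o(1))n\mu$ completes the proof.
\end{proof}

\subsection{No Mechanism Has a Smaller Constant}\label{sec:large-lower}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By part (a), we only need a lower bound on the loss, and we may assume $C>0$. We prove the bound along any sequence of values of $n$ for which
\begin{equation}\label{eq:slope2}
l'=\alpha+o(1)\quad\text{uniformly on }I.
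\end{equation}
If $y\,l'(y)/l(y)$ converges, the sequence of all $n$ has this property. In general, take $y_k\to\infty$ with $y_kl'(y_k)/l(y_k)\to\alpha$, and let $n$ be the largest integer with $n\mu+n^{2/3}\le y_k$. Then $l(y_k)/y_k=1+o(1)$, so by concavity $l'\ge l'(y_k)=\alpha-o(1)$ on $I$. Together with~\eqref{eq:slope}, this gives~\eqref{eq:slope2}.

Fix $\eps\in(0,1)$ and an admissible mechanism. None of the error terms below depends on the mechanism or on the profile. Put $\bar x_i=x_i(1,\s_{-i})$ and
\[
Z=\frac{n\mu-S}{\sigma\sqrt n},\qquad \theta=\frac{\chi\alpha\sigma Z}{\mu\sqrt n}.
\]
Changing one signal moves $Z$ by at most $\gamma=h(1)/(\sigma\sqrt n)$. Define the events
\[
\cE=\{\eps\le Z\le1/\eps\},\qquad \cE'=\{\eps-\gamma\le Z\le1/\eps+\gamma\}.
\]

\textbf{Step 1: few agents have a chance to win.} By~\eqref{eq:slope2}, on $I$ we have
\[
l(y)=n\mu+\alpha(y-n\mu)+o(1)\,|y-n\mu|.
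\]
For any $t$, the variable $g(t)+\sum_{j\ne i}h(s_j)$ has mean $n\mu+O(1)$ and standard deviation $O(\sqrt n)$, and it lies outside $I$ with probability $\exp(-\Omega(n^{1/3}))$. Hence $\bar v(t)=n\mu+o(\sqrt n)$, uniformly in $t$. On $\cE'$, the same expansion gives $v_i(t,\s_{-i})=n\mu-\alpha\sigma Z\sqrt n+o(\sqrt n)$ for all $i$ and $t$. Therefore, on $\cE'$,
\[
v_i^\chi(\s)-v_i(1,\s_{-i})=(1+o(1))\,n\mu\,\theta,\qquad v_i^\chi(\s)=(1+o(1))\,n\mu .
\]
Lemma~\ref{lem:budget} now yields
\begin{equation}\label{eq:few}
\theta\sum_i\bar x_i\le1+o(1)\qquad\text{on }\cE'.
\end{equation}

\textbf{Step 2: the loss in terms of quantiles.} Let $V=l(S+\phi(1))$. On $\cE$ we have $0<\theta=o(1)$, and so
\[
V-v_i(\s)=(\alpha+o(1))\psi(q_i)\ge(\alpha\kappa-o(1))\min\{q_i,\theta\}.
\]
Also $V\ge\alpha\kappa\theta$ on $\cE$ for large $n$, which accounts for the case that the item is unsold. Hence, on $\cE$, we have $V-\sum_i x_iv_i\ge(\alpha\kappa-o(1))\Lambda$, where
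\[
\Lambda=\sum_i x_i\min\{q_i,\theta\}+\Big(1-\sum_i x_i\Big)\theta=\theta-\sum_i x_i(\theta-q_i)^+ .
\]
Moreover, $\E[(V-\max_i v_i)\ind_\cE]=O(\E[\min_i q_i])=O(1/n)$ by~\eqref{eq:psi}. The loss is non-negative outside $\cE$, so the expected loss of the mechanism is at least
\begin{equation}\label{eq:loss}
(\alpha\kappa-o(1))\,\E[\Lambda\ind_\cE]-O(1/n).
\end{equation}

\textbf{Step 3: averaging over an agent's own signal.} Let $\theta_i$ be the supremum of $\theta\ind_\cE$ over $s_i$, with $\s_{-i}$ fixed. For large $n$ we have $0\le\theta_i\le1$ and $\theta_i\le(1+o(1))\theta\ind_{\cE'}$. By monotonicity, $x_i\le\bar x_i$. Both $\bar x_i$ and $\theta_i$ are functions of $\s_{-i}$, while $q_i$ is uniform and independent of $\s_{-i}$. Therefore
\[
\E\Big[\ind_\cE\sum_i x_i(\theta-q_i)^+\Big]
\le\sum_i\E\big[\bar x_i(\theta_i-q_i)^+\big]
=\frac12\,\E\Big[\sum_i\bar x_i\theta_i^2\Big]
\le\Big(\frac12+o(1)\Big)\E[\theta\ind_{\cE'}],
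\]
where the last inequality uses~\eqref{eq:few}.

Let $N$ be a standard normal and $\lambda_\eps=\E[N\ind\{\eps\le N\le1/\eps\}]$. By the central limit theorem, both $\E[Z\ind_\cE]$ and $\E[Z\ind_{\cE'}]$ tend to $\lambda_\eps$. So~\eqref{eq:loss} is at least
\[
\left(\frac{\chi\alpha^2\kappa\sigma}{2\mu}\,\lambda_\eps-o(1)\right)n^{-1/2}.
\]
Divide by $\OPT=(1+o(1))n\mu$, and note that $\lambda_\eps\to1/\sqrt{2\pi}$ as $\eps\to0$.
\end{proof}

\section{Welfare Maximization for Any Number of Agents}\label{sec:any}

We now let the valuations and the distributions depend arbitrarily on $n$. Missing proofs appear in Appendix~\ref{sec:missing}.

\subsection{A Logarithmic Approximation}

\begin{theorem}\label{thm:log-upper}
For every $n\ge2$, every $\chi\in(0,1]$ and all subadditive valuations, there is an admissible $\rho$-approximation with
\begin{enumerate}[(i)]
\item $\rho=\chi\ln n+1$, if $v_i-v_j$ is non-decreasing in $s_i$ for all $i,j$;
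\item $\rho=\chi\ln n+5$, for Concave-Sum instances;
\item $\rho=\chi\ln n+e^{1/\chi}+4$, in general.
\end{enumerate}
\end{theorem}

The condition in (i) is the marginal form of single crossing. It holds for all Concave-Sum instances with linear $l$.

\begin{proof}
Let $a_i=v_i(s_i,\zero_{-i})$ and $c_i=v_i(0,\s_{-i})$, so that $\max\{a_i,c_i\}\le v_i\le a_i+c_i$. Put $\Gamma=\max_i\E[c_i]$ and $\delta=\chi\Gamma$. If $\Gamma=0$, the values are private, and the second-price auction is admissible and efficient. So assume $\Gamma>0$. Since $\bar v_i(s_i)\le a_i+\Gamma\le v_i(\s)+\Gamma$, we have $D_i\le\delta$ everywhere, as Lemma~\ref{lem:smooth} requires.

In each case, let $W$ be the highest welfare among the mechanisms we describe. One of them gives the item for free to an agent who maximizes $\E[c_i]$. Thus $W\ge\Gamma$ and $\delta\ln n\le W\chi\ln n$.

\textbf{Case (i).} Let $x_i=\pi_i(v_1(\s),\dots,v_n(\s))$. By the hypothesis, $x_i$ is non-decreasing in $s_i$. Also $x_ie^{-v_i/\delta}=1/\sum_je^{v_j/\delta}$ is non-increasing in $s_i$. So Lemma~\ref{lem:smooth} applies, and~\eqref{eq:gibbs} gives $\OPT\le W+\delta\ln n\le(\chi\ln n+1)W$.

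\textbf{Case (ii).} Let $H_i=\sum_{j\ne i}h(s_j)$, and let $M$ be a median of $H_i$. Since $c_i=l(H_i)$, we have $l(M)\le2\Gamma$. The scores $z_i=l(g(s_i)+M)$ therefore satisfy $a_i\le z_i\le a_i+2\Gamma$. Let
\[
x_i=\pi_i(\z)\,\ind\{H_i\le M\}.
\]
This rule is feasible and non-decreasing in $s_i$. If $H_i\le M$, then $z_i-v_i=l(g(s_i)+M)-l(g(s_i)+H_i)$ is non-increasing in $s_i$ by concavity, and hence so is $x_ie^{-v_i/\delta}$. If $H_i>M$, then $x_i=0$ for every $s_i$. Thus Lemma~\ref{lem:smooth} applies.

Both factors of $x_i$ are non-increasing in $\s_{-i}$, so Harris's inequality gives $\E[x_i\mid s_i]\ge\frac12\E[\pi_i(\z)\mid s_i]$. Since $v_i\ge a_i$ and $a_i$ depends only on $s_i$, Equation~\eqref{eq:gibbs} yields
\[
2W\ge\E\Big[\sum_i\pi_i(\z)a_i\Big]\ge\E[\max_i a_i]-\delta\ln n-2\Gamma .
\]
The agent $i^*$ with the highest signal has the highest value. Given $s_i$, the indicator of $i^*=i$ is non-increasing in $\s_{-i}$, while $c_i$ is non-decreasing. Harris's inequality thus gives $\E[c_{i^*}]\le\Gamma$. We conclude that
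\[
\OPT\le\E[\max_i a_i]+\Gamma\le2W+\delta\ln n+3\Gamma\le(\chi\ln n+5)W.
\]

\textbf{Case (iii).} Let $z_i=v_i-c_i$, so that $a_i-c_i\le z_i\le a_i$, and let
\[
x_i=\frac{e^{z_i/\delta}}{e^{z_i/\delta}+\sum_{j\ne i}e^{a_j/\delta}} .
\]
Then $e^{-c_i/\delta}\pi_i(\mathbf a)\le x_i\le\pi_i(\mathbf a)$, so the rule is feasible. Neither $c_i$ nor any $a_j$ with $j\ne i$ depends on $s_i$, so both monotonicity conditions of Lemma~\ref{lem:smooth} hold. The inequalities of Harris and Jensen give
\[
\E[x_i\mid s_i]\ge\E[e^{-c_i/\delta}]\;\E[\pi_i(\mathbf a)\mid s_i]\ge e^{-1/\chi}\,\E[\pi_i(\mathbf a)\mid s_i].
\]
As in Case (ii), it follows that $\E[\max_i a_i]\le e^{1/\chi}W+\delta\ln n$.

To cover $\max_i c_i$, we use the random sampling idea of \citet{EFFGK}. Choose a uniformly random set $A\subseteq[n]$. Give the item for free to an agent $j\notin A$, if there is one, who maximizes $v_j(\s_A,\zero_{-A})$. No agent's allocation depends on her own report, so this mechanism is admissible. Fix $\s$ and $i$. With probability $1/2$ we have $i\notin A$. Conditioned on this, $A$ and its complement in $[n]\setminus\{i\}$ have the same distribution, so by subadditivity the expectation of $v_i(\s_A,\zero_{-A})$ is at least $c_i/2$. Hence $\E[\max_i c_i]\le4W$. The claim follows from $\OPT\le\E[\max_i a_i]+\E[\max_i c_i]$.
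\end{proof}

\subsection{The Logarithm and Its Coefficient Are Necessary}

In our hard instances the common part of the value has mean $1$, but is almost always close to $0$. The signals are uniform on $[0,1]$ and, for parameters $L>0$ and $r,k\ge1$,
\begin{equation}\label{eq:hard}
v_i(\s)=Ls_i^r+\sum_jh(s_j),\qquad h(t)=\frac{k+1}{n}\,t^k .
\end{equation}
This is a Concave-Sum instance with $l(y)=y$. It satisfies
\begin{equation}\label{eq:hard-facts}
\E[S]=1,\qquad \OPT=1+\frac{Ln}{n+r},\qquad D_i(\s)=\chi\Big(1-\frac1n-\sum_{j\ne i}h(s_j)\Big).
\end{equation}

\begin{theorem}\label{thm:log-lower}
For all sufficiently large $n$ and all $\chi\in(0,1]$, there is an instance of the form~\eqref{eq:hard} on which every \cepic, \epir\ and ex-ante budget-balanced mechanism has approximation factor at least
\[
\left(1-O\Big(\frac{\ln\ln n}{\ln n}\Big)\right)(1+\chi\ln n).
\]
The implied constant is absolute.
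\end{theorem}
\begin{proof}
Take $L=\chi(\ln n-4\ln\ln n)$ and $r=n/\ln n$. Then $\OPT\ge1+L(1-1/\ln n)$. It suffices to show that, for large enough $k$, every such mechanism has welfare at most $1+O(1/\ln n)$.

Define $t^*$ by $h(t^*)=\chi/n^2$, and let $\cE$ be the event that all signals are at most $t^*$. As $k\to\infty$ with $n$ and $\chi$ fixed, we have $t^*\to1$ and $\Pr[\cE]\to1$. The curse $D_i$ does not depend on $s_i$, and on $\cE$ it is at least $\delta:=\chi(1-2/n)$. On $\cE$, Lemma~\ref{lem:growth} applied to $[s_i,t^*]$ gives
\[
x_i(t^*,\s_{-i})\le\frac{U_i(\s)}{\delta}\exp\Big(\frac{L+\chi/n^2}{\delta}\Big)\le\frac{U_i(\s)}{\delta}\cdot\frac{2n}{\ln^4n}
\]
for large $n$. Next, $U_i=u_i+x_iD_i\le u_i+x_i$. The true utilities $u_i$ are non-negative by \epir, and ex-ante budget balance gives $\E[\sum_i u_i]\le\OPT\le1+L$. Hence $\E[\ind_\cE\sum_iU_i]\le L+2$, and
\[
\E\Big[\sum_i x_i(t^*,\s_{-i})\Big]\le\frac{L+2}{\delta}\cdot\frac{2n}{\ln^4n}+n(1-\Pr[\cE]).
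\]
By monotonicity, $x_i(\s)\le x_i(t^*,\s_{-i})+\ind\{s_i>t^*\}$. By independence, the welfare is therefore at most
\[
1+\frac{L}{r+1}\,\E\Big[\sum_i x_i(t^*,\s_{-i})\Big]+nL(1-t^*)
\ \le\ 1+\frac L\delta\cdot\frac{2(L+2)}{\ln^3n}+\xi_k ,
\]
where $\xi_k$ does not depend on the mechanism and tends to $0$ as $k\to\infty$. Both $L/\delta$ and $L+2$ are $O(\ln n)$, so for large $k$ the right side is $1+O(1/\ln n)$.
\end{proof}

Theorems~\ref{thm:log-upper} and~\ref{thm:log-lower} show that, for every fixed $\chi>0$, the optimal worst-case factor is $(1+o(1))\chi\ln n$, both for Concave-Sum instances and for all subadditive valuations. Under condition~(i) it is $(1-o(1))(1+\chi\ln n)$, uniformly in $\chi$.

\subsection{Randomization and Subadditivity Are Necessary}

In a large market, randomization does not improve the leading term of the loss. In the worst case, it is needed for any nontrivial guarantee.

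\begin{proposition}\label{prop:det}
For every $n\ge2$, $\chi\in(0,1]$ and $\eps>0$, there is a Concave-Sum instance on which every deterministic admissible mechanism has welfare at most $(1/n+\eps)\OPT$.
\end{proposition}

When signals are complements, even randomized mechanisms lose a linear factor.

\begin{proposition}\label{prop:complements}
For every $n\ge2$ and $\chi\in(0,1]$, there are i.i.d.\ signals and a constant $M>0$ such that the valuations $v_i(\s)=s_i^2+M\prod_js_j$ satisfy $W^*\le 8\,\OPT/(\chi n)$.
\end{proposition}

These valuations are symmetric and single crossing, so with rational agents the seller could obtain $\OPT$. Giving the item for free to an agent of highest expected value is always an admissible $n$-approximation. Hence Proposition~\ref{prop:det} is tight, and Proposition~\ref{prop:complements} is tight up to a constant for fixed $\chi$.

\section{Conclusion and Future Directions}

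For Concave-Sum valuations, the loss of half of the welfare in large markets comes from requiring determinism and anonymity together. If either is dropped, protecting cursed agents costs a fraction $(C+o(1))n^{-3/2}$ at most, and the constant $C$ is optimal. In the worst case over instances with $n$ agents, it costs a factor of $(1+o(1))\chi\ln n$.

We have not determined the lower-order terms of the worst-case factor. In particular, we do not know whether $e^{1/\chi}$ in Theorem~\ref{thm:log-upper}(iii) can be replaced by an absolute constant. Our proofs rely on independence, and the case of affiliated signals remains open. So does revenue maximization over randomized mechanisms, where Lemmas~\ref{lem:growth} and~\ref{lem:smooth} may be useful.

\appendix

\section{Missing proofs}\label{sec:missing}

Both proofs use the following bound. Suppose that $v_i(\s)=\phi(s_i)+c(\s)$ with $\phi,c\ge0$, and that the signals are i.i.d. Since $x_i(\s)\le x_i(1,\s_{-i})$, the welfare of a \cepic\ mechanism is at most
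\begin{equation}\label{eq:decouple}
\E[c(\s)]+\E[\phi(s_1)]\cdot\E\Big[\sum_i x_i(1,\s_{-i})\Big].
\end{equation}

\subsection{Proof of Proposition~\ref{prop:det}}
\begin{proof}
Use the instance~\eqref{eq:hard} with $k=r$ and $L=r^2$, and let $r\to\infty$ with $n$ and $\chi$ fixed. Let $\cE$ be the event that all signals are at most $1-r^{-1/2}$. Then $\Pr[\cE]\to1$. On $\cE$ we have $s_j^r\le e^{-\sqrt r}$ for all $j$, so all values are $o(1)$. By~\eqref{eq:hard-facts}, for large $r$ and $\s\in\cE$,
\[
D_i(t,\s_{-i})\ge\chi/3>\max_jv_j(\s)\qquad\text{for all }i\text{ and }t.
\]
Suppose that an agent loses at such a profile but would win by reporting $1$. By Proposition~\ref{prop:myerson}, she receives at least $\chi/3$. By \epir, the other agents together pay at most $\max_jv_j(\s)$, which contradicts \epbb. Hence $\sum_i x_i(1,\s_{-i})\le1$ on $\cE$, and this sum is at most $n$ elsewhere. By~\eqref{eq:decouple} the welfare is at most $(1+o(1))r$, whereas $\OPT=(1+o(1))nr$.
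\end{proof}

\subsection{Proof of Proposition~\ref{prop:complements}}
\begin{proof}
Fix $n$ and $\chi$, and let $\eps\to0$. Choose a continuous positive density that puts mass $1-\eps$ on $[\eps^2,2\eps^2]$ and mass at least $\eps-\eps^2$ on $[1-\eps,1]$. Its mean $\nu$ and its second moment are both $(1+o(1))\eps$. Let $K=2/\chi$, $M=K/\nu^{n-1}$ and $P_i=\prod_{j\ne i}(s_j/\nu)$. Then
\[
v_i(t,\s_{-i})=t^2+KP_it,\qquad \bar v(t)=t^2+Kt,\qquad D_i(t,\s_{-i})=2(1-P_i)t .
\]
Let $\cE$ be the event that all signals lie in $[\eps^2,2\eps^2]$; its probability tends to $1$. On $\cE$ we have $P_i=O(\eps)$, and therefore $D_i(\s)\ge(2-o(1))\eps^2$ and $v_i^\chi(\s)\le(4+o(1))\eps^2$. Moreover,
\[
\int_{s_i}^1\frac{2t+KP_i}{2(1-P_i)t}\,dt\le\frac{1+KP_i\ln(1/\eps)}{1-P_i}=1+o(1).
\]
Apply Lemma~\ref{lem:growth} on $[s_i,1]$, sum over $i$, and use the second inequality of Lemma~\ref{lem:budget}. On $\cE$ this gives
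\[
\sum_i x_i(1,\s_{-i})\le\frac{e+o(1)}{2\eps^2}\sum_iU_i(\s)\le2e+o(1).
\]
The common term $M\prod_js_j$ has mean $K\nu$. By~\eqref{eq:decouple}, we get $W^*\le(2/\chi+2e+o(1))\eps$. On the other hand, $\OPT\ge\E[\max_is_i^2]\ge(n-o(1))\eps$. Since $2+2e\chi<8$, the claim holds for small $\eps$.
\end{proof}

\end{document}
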